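\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{announce}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\begin{document}

\title[Turing spectra in strong and weak linear complexity]{The Turing spectra of subshifts of strong and weak linear complexity}
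\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every real $t$, which sets of Turing degrees are spectra of subshifts with word complexity at most $tn+O(1)$. This gives the optimal form of a theorem of Pavlov and Vanier. We then characterize the spectra of subshifts whose complexity is linear only along a subsequence. In that setting cones are replaced by enumeration cones, and the enumeration degrees which occur form a class strictly between the total and the cototal degrees. In particular, the theorem of Pavlov and Vanier fails under the weaker hypothesis, even for minimal subshifts whose complexity is arbitrarily close to linear at all lengths.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

This paper compares two invariants of a subshift $X$, that is, of a closed shift-invariant set of bi-infinite sequences over a finite alphabet. The word complexity $c_n(X)$ counts the words of length $n$ seen in $X$. The Turing spectrum $\Sp(X)$ collects the Turing degrees of the points of $X$. One says that $X$ has strong linear complexity with index $t$ if $c_n(X)\le tn+O(1)$ for all $n$, and weak linear complexity with index $t$ if this holds along a subsequence.

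Jeandel and Vanier \cite{JV} showed that the spectrum of an infinite minimal subshift contains the cone $\CC_\dd$ of degrees above any of its elements $\dd$. Hochman and Vanier \cite{HV} showed that it need not be a single cone. Building on work of Jeandel \cite{Jea}, McCarthy \cite{McC} identified these spectra as the enumeration cones of cototal sets.

The effect of word complexity was studied by Pavlov and Vanier \cite{PV}. They proved that under strong linear complexity with index $t$, the nonzero part of the spectrum consists of $c$ cones and $m$ further degrees with $c+m\le t$.\footnote{We use the numbering of the arXiv version of \cite{PV}. Its Theorem 3.2 states $c+m<t$, but the proof gives $c+m\le t$, and a Sturmian subshift has $c=t=1$.} They realized every such set which contains $\zero$ or has $m=0$, with a bound on the index which does not match this one when $m\ge1$. Their argument does not describe the spectrum under weak linear complexity.

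Our first two results settle the strong case. Call a nonempty set $S$ of degrees \textbf{$t$-admissible} if it can be written in one of the following two forms:
\begin{enumerate}
\item[(i)] a union of $c$ cones and possibly $\{\zero\}$, where $c\le t$;
\item[(ii)] a union of $\{\zero\}$, $c$ cones and $m\ge1$ further degrees, where $c+m+1<t$.
\end{enumerate}

\begin{announce}{thm:strong}
The spectrum of a subshift of strong linear complexity with index $t$ is $t$-admissible.
\end{announce}

The converse holds with the same index.

\begin{announce}{thm:realstrong}
For every real $t\ge0$, every $t$-admissible set is the spectrum of a subshift of strong linear complexity with index $t$.
\end{announce}

Thus an isolated degree forces a computable point. For instance, if $\zero<\dd<\zero'$, then $\CC_{\zero'}\cup\{\dd\}$ is a spectrum by \cite[Theorem 5.1]{PV}, but it is not realized in strong linear complexity. The equivalence stated in the abstract of \cite{PV} therefore needs this proviso.

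Under weak linear complexity the answer is different. The enumeration cone $\EE(A)$ of a set $A\subseteq\NN$ is the set of degrees in which $A$ is computably enumerable. For a binary tree $T$ and a set $B\subseteq\NN$, let $w_T(B,\ell)$ be the number of strings of length $\ell$ in $T$ whose $1$s all lie at positions in $B$. Call a nonempty set $S$ of degrees \textbf{narrowly presented} if
\[
S=\{\dd_1,\dots,\dd_m\}\cup\EE(A_1)\cup\dots\cup\EE(A_k)\qquad(m,k\ge0),
\]
with repetitions allowed, and there are computable trees $T_j$ and sets $B_j$ such that
\begin{enumerate}
\item[(N1)] $A_j$ is a path of $T_j$, and $A_j\subseteq B_j$;
\item[(N2)] $\liminf_{\ell}\sum_{j}w_{T_j}(B_j,\ell)<\infty$;
\item[(N3)] either $\zero\in S$, or each $\dd_i$ belongs to some $\EE(B_j)$.
\end{enumerate}

\begin{announce}{thm:weak}
The spectrum of a subshift of weak linear complexity is narrowly presented.
\end{announce}

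\begin{announce}{thm:realweak}
Every narrowly presented set is the spectrum of a subshift of weak linear complexity.
\end{announce}

For minimal subshifts the statement is simpler, and the least conceivable slope is attained. Call $A$ \textbf{narrow} if it is a path of a computable tree $T$ with $\liminf_\ell w_T(A,\ell)<\infty$.

\begin{announce}{thm:minimal}
The spectra of infinite minimal subshifts of weak linear complexity are exactly the sets $\EE(A)$ with $A$ narrow. Each is realized by a minimal binary subshift $Y$ with $\liminf c_n(Y)/n=1$.
\end{announce}

Three examples locate this class of spectra. The first shows that the hypothesis of strong linear complexity in \cite{PV} cannot be replaced by weak linear complexity, by a superlinear upper bound, or by both together.

\begin{announce}{thm:nontotal}
For every nondecreasing unbounded $f:\NN\to\NN$, there is an infinite minimal subshift $Y$ with $\liminf c_n(Y)/n=1$ and $c_n(Y)\le nf(n)$ for large $n$, whose spectrum is not a countable union of cones.
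\end{announce}

The second shows that weak linear complexity is still a restriction within McCarthy's class.

\begin{announce}{thm:notnarrow}
There is a minimal subshift whose spectrum is not the spectrum of any subshift of weak linear complexity.
\end{announce}

We do not give a formula for the least weak index of a general spectrum. The third example shows that, unlike in the strong case, it cannot be bounded in terms of the number of pieces.

\begin{announce}{thm:noslope}
For every $t\ge0$, some union of two enumeration cones is the spectrum of a subshift of weak linear complexity, but of none with index $t$.
\end{announce}

Section~\ref{S:defs} fixes notation and collects preliminary facts. Section~\ref{S:restrict} contains the necessary conditions, Section~\ref{S:real} the constructions, and Section~\ref{S:examples} the examples.

\section{Definitions}\label{S:defs}

\subsection{Subshifts}
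Subshifts $X\subseteq\A^\ZZ$ are assumed nonempty. We write $\OO(x)$ for the orbit of a point, $\LL(x)$ and $\LL(X)$ for the sets of words occurring in $x$ and in $X$, and $\LL_n$ for their words of length $n$. A point is \textbf{aperiodic} if it is not periodic, and \textbf{eventually periodic} if both of its halves are eventually periodic. A \textbf{component} of $X$ is the orbit closure of an aperiodic point of $X$, and that point is said to generate it.

A point is \textbf{recurrent} if each of its words occurs in it infinitely often, or equivalently at least twice. Periodicity and recurrence of $x$ depend only on $\LL(x)$. If $x$ is not recurrent, then some word $v$ occurs in it exactly once. In that case any $y$ with $\LL(y)=\LL(x)$ is a shift of $x$, as one sees by comparing the extensions of $v$.

\subsection{Complexity}
Put $c_n(X)=|\LL_n(X)|$ and $c_n(x)=|\LL_n(x)|$. By the Morse--Hedlund theorem, $c_n(x)>n$ when $x$ is aperiodic. For real $t\ge0$, \textbf{strong linear complexity with index $t$} means $\limsup(c_n(X)-tn)<\infty$, and \textbf{weak linear complexity with index $t$} means $\liminf(c_n(X)-tn)<\infty$.

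The \textbf{Rauzy graph} of order $n$ has vertex set $\LL_n(X)$ and edge set $\LL_{n+1}(X)$, each edge going from its prefix to its suffix. We have
\begin{equation}\label{eq:delta}
\Delta_n(X):=c_{n+1}(X)-c_n(X)=\sum_v(\operatorname{outdeg}v-1)=\sum_v(\operatorname{indeg}v-1).
\end{equation}
All terms are nonnegative, so $\Delta_n(Z)\le\Delta_n(X)$ for a subshift $Z\subseteq X$. If $X$ has weak linear complexity with index $t$, then the integer $\Delta_n(X)$ is at most $t$ for infinitely many $n$.

\subsection{Computability}
We write $W_e^g$ for the $e$-th set which is computably enumerable (c.e.) in $g$. An \textbf{enumeration operator} is a c.e.\ set $\Phi$ of pairs $(n,F)$ with $F$ finite. It acts by $\Phi(A)=\{n:(n,F)\in\Phi\text{ for some }F\subseteq A\}$. We write $B\le_eA$ if $B=\Phi(A)$ for some $\Phi$, and $\equiv_e$ for the associated equivalence. The degrees of the sets $Z\oplus\overline Z=\{2n:n\in Z\}\cup\{2n+1:n\notin Z\}$ are called \textbf{total}, and $A$ is \textbf{cototal} if $A\le_e\overline A$. Every cone is an enumeration cone, since $\CC_{\deg_TZ}=\EE(Z\oplus\overline Z)$.

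The next lemma is a standard form of Selman's theorem \cite{Sel}.

\begin{lemma}\label{lem:selman}
Suppose that $A$ is infinite, and that $\EE(A)$ is covered by countably many degrees and countably many sets $\EE(B_j)$. Then $B_j\le_eA$ for some $j$.
\end{lemma}

\begin{proof}
In the perfect Polish space $A^\NN$, the surjections onto $A$ are comeager, and each degree contains only countably many points. So for some $j$ and $e$, the set of $g$ with $W_e^g=B_j$ is dense among the extensions of some finite sequence $p$. Then $n\in B_j$ if and only if $n\in W_e^q$ for some finite extension $q$ of $p$ with values in $A$.
\end{proof}

We use the following coding result from \cite[Lemma 2.4]{PV}, which adapts \cite[Theorem 5.3]{JV}: if $y\in X$ is aperiodic and recurrent, then $\CC_{\deg_Ty}\subseteq\Sp(X)$.

\begin{lemma}\label{lem:cone}
If $x\in X$ is aperiodic and recurrent, then $\EE(\LL(x))\subseteq\Sp(X)$. In particular, $\Sp(Y)=\EE(\LL(Y))$ for every infinite minimal subshift $Y$.
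\end{lemma}

\begin{proof}
From an enumeration of $\LL(x)$ we can compute words $v_k\in\LL(x)$ such that $v_{k+1}$ extends $v_k$ on both sides and contains the $k$-th enumerated word. Their limit $y\in X$ has $\LL(y)=\LL(x)$, so the coding result applies to it. For the last assertion, note that every point of $Y$ enumerates $\LL(Y)$.
\end{proof}

\subsection{Narrow sets}
We identify a finite or infinite binary sequence with the set of positions of its $1$s. Thus $\tau\subseteq B$ always denotes inclusion of sets, and never the prefix relation. The prefix of length $\ell$ of $A$ is $A\res\ell$. A \textbf{tree} is a prefix-closed set $T$ of binary strings, and a \textbf{path} is a set all of whose prefixes lie in $T$. In this notation,
\[
w_T(B,\ell)=|\{\tau\in T:|\tau|=\ell,\ \tau\subseteq B\}|.
\]
This number depends only on $B\res\ell$, and it is monotone in $B$.

\begin{lemma}\label{lem:narrow}
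\begin{enumerate}
\item[(a)] If $T$ is computable and $\liminf_\ell w_T(B,\ell)<\infty$, then only finitely many paths of $T$ are contained in $B$, and each of them is computable from $B$.
\item[(b)] A narrow set $A$ is a path of a computable tree $T'$ with $w_{T'}(A,\ell)=1$ for infinitely many $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The tree $\{\tau\in T:\tau\subseteq B\}$ is computable from $B$ and has at most $\liminf_\ell w_T(B,\ell)$ paths. An isolated path of a binary tree is computable from the tree.

(b) Let $T$ witness that $A$ is narrow. Put $K=\liminf_\ell w_T(A,\ell)$, and choose $\ell_0$ so that $w_T(A,\ell)\ge K$ for $\ell\ge\ell_0$. Let $T'$ consist of the $\tau\in T$ with $w_T(\tau,\ell)\ge K$ whenever $\ell_0\le\ell\le|\tau|$. Then $A$ is a path of $T'$. Suppose that $\ell\ge\ell_0$ and $w_T(A,\ell)=K$. Every string $\tau\subsetneq A\res\ell$ of length $\ell$ has $w_T(\tau,\ell)<K$, and so is not in $T'$.
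\end{proof}

\subsection{Sturmian subshifts}
For irrational $\alpha\in(0,1)$, the Sturmian subshift with rotation number $\alpha$ has complexity $n+1$ and spectrum $\CC_{\deg_T\alpha}$ \cite[Section 2.5]{PV}. Every cone arises in this way.

\section{Restrictions imposed by linear complexity}\label{S:restrict}

\subsection{The number of components}
The first assertion below is the counting argument of \cite[Lemmas 3.3 and 3.5]{PV}; see \cite{Bel,DOP} for related bounds on numbers of subsystems. The second assertion will give the strict inequality in (ii).

\begin{lemma}\label{lem:count}
Let $x_1,\dots,x_r$ generate distinct components $Z_1,\dots,Z_r$ of $X$. Then $c_n(X)\ge rn-O(1)$.

Suppose in addition that some $x_i$ is neither recurrent nor eventually periodic, and that $x_j$ is eventually periodic whenever $Z_j\subsetneq Z_i$. Then $c_n(X)-rn\to\infty$.
\end{lemma}

\begin{proof}
Choose $N$ so that $\LL_N(Z_j)\subseteq\LL_N(Z_k)$ only when $Z_j\subseteq Z_k$. Choose $v_j\in\LL(x_j)$ containing every word of $\LL_N(Z_j)$, and let $U_j(n)$ be the set of words of $\LL_n(Z_j)$ which contain $v_j$. These sets are disjoint, because the $N$-letter subwords of a word of $U_j(n)$ form exactly $\LL_N(Z_j)$.

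We claim that $|U_j(n)|>n-|v_j|$ for $n\ge|v_j|$. If $U_j(n)=\LL_n(Z_j)$, this follows from the Morse--Hedlund theorem. Otherwise, $x_j$ has two adjacent windows of length $n$ of which exactly one contains $v_j$. By symmetry, suppose that $[p,p+n)$ contains $v_j$ and $[p+1,p+n+1)$ does not. For $0\le k\le n-|v_j|$, the last occurrence of $v_j$ in the window $[p-k,p-k+n)$ is at offset $k$. These windows therefore carry distinct words. This proves the claim and the first assertion.

For the second, lengthen $v_i$ so that it occurs only once in $x_i$. By symmetry, suppose that the right half of $x_i$ is not eventually periodic. Fix $J$, and take $J$ right-infinite tails of $x_i$ which begin at distinct positions after the occurrence of $v_i$. They are distinct sequences. None of them is a tail of a point of a component $Z_j\subsetneq Z_i$, since all such points are eventually periodic. By compactness, for large $n$ their prefixes of length $n$ are distinct and lie outside $\LL(Z_j)$ for all these $j$.

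These prefixes do not contain $v_i$. Nor do they contain $v_j$ when $Z_j\not\subseteq Z_i$, since then $v_j\notin\LL(x_i)$. So we have $J$ words outside $\bigcup_jU_j(n)$ for all large $n$, and $J$ was arbitrary.
\end{proof}

\begin{corollary}\label{cor:decomp}
A subshift $X$ of weak linear complexity with index $t$ has $r\le t$ components. If $x_1,\dots,x_r$ generate them, then $\Sp(X)$ is the union of
\[
\{\deg_Tx_i:x_i\text{ is not recurrent}\},\qquad\bigcup_{x_i\text{ recurrent}}\EE(\LL(x_i)),
\]
and, if $X$ has a periodic point, $\{\zero\}$.
\end{corollary}

\begin{proof}
The bound comes from Lemma~\ref{lem:count}, and the sets listed lie in $\Sp(X)$ by Lemma~\ref{lem:cone}. Conversely, an aperiodic $x\in X$ has $\LL(x)=\LL(x_i)$ for some $i$. Hence $x$ enumerates $\LL(x_i)$, and it is a shift of $x_i$ if $x_i$ is not recurrent.
\end{proof}

\subsection{Implications of weak linear complexity}
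Number the words over $\A$ by length and then lexicographically, so that languages become subsets of $\NN$. Let $\nu(n)$ be the number of words of length at most $n+1$. Let $T_\A$ be the computable tree of strings $\tau$ such that
\begin{equation}\label{eq:tree}
\tau(v)=\max_{a\in\A}\tau(av)=\max_{a\in\A}\tau(va)
\end{equation}
for each word $v$ for which all these entries are defined. The language of every subshift over $\A$ is a path of $T_\A$.

\begin{lemma}\label{lem:rauzy}
If $x\in X$ is aperiodic, then $w_{T_\A}(\LL(x),\nu(n))\le8^{\Delta_n(X)}$ for all $n$.
\end{lemma}

\begin{proof}
Let $\tau\in T_\A$ have length $\nu(n)$, with $\tau\subseteq\LL(x)$. By \eqref{eq:tree}, $\tau$ is determined by its values on the edges of the Rauzy graph of order $n$ of $\overline{\OO(x)}$. Call a vertex special if its indegree or outdegree exceeds $1$. At a vertex which is not special, \eqref{eq:tree} says that $\tau$ takes the same value on the incoming and the outgoing edge.

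Every cycle contains a special vertex. Otherwise the bi-infinite walk described by $x$ would stay on that cycle, and $x$ would be periodic. Walking backwards from any edge, we therefore reach an edge which leaves a special vertex. So $\tau$ is determined by its values on such edges. By \eqref{eq:delta} there are at most $2\Delta_n(X)$ special vertices, and at most $3\Delta_n(X)$ edges leave them.
\end{proof}

\begin{theorem}\label{thm:weak}
The spectrum of a subshift of weak linear complexity is narrowly presented.
\end{theorem}

\begin{proof}
Let $X$ be such a subshift, with $x_1,\dots,x_r$ as in Corollary~\ref{cor:decomp}. As the single degrees, take those of the non-recurrent $x_i$, together with $\zero$ if $\zero\in\Sp(X)$. All trees will be $T_\A$. Each recurrent $x_i$ contributes the pair $(A,B)=(\LL(x_i),\LL(x_i))$.

If $\zero\notin\Sp(X)$, we also add a pair for each non-recurrent $x_i$. Choose a minimal subshift $Y\subseteq\overline{\OO(x_i)}$, and take $(A,B)=(\LL(Y),\LL(x_i))$. Since $X$ has no periodic point, $Y$ is infinite, and so $\EE(A)\subseteq\Sp(X)$. Also $\deg_Tx_i\in\EE(B)$.

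These data present $\Sp(X)$ and satisfy (N1) and (N3). Condition (N2) follows from Lemma~\ref{lem:rauzy}, because $\liminf\Delta_n(X)<\infty$.
\end{proof}

\subsection{Implications of strong linear complexity}
The next lemma is essentially \cite[Lemma 3.6]{PV}. We keep the idea of waiting until a limit superior is attained. Lemma~\ref{lem:rauzy} takes the place of the theorem of Cassaigne used there.

\begin{lemma}\label{lem:total}
If $X$ has strong linear complexity and $x\in X$ is aperiodic, then every oracle which enumerates $\LL(x)$ computes $\LL(x)$. Thus $\EE(\LL(x))$ is a cone.
\end{lemma}

\begin{proof}
Suppose that $c_n(X)\le Cn$ for $n\ge1$. Each interval $[n,2n)$ contains some $k$ with $\Delta_k(X)\le2C$. Hence
\[
\mu(n)=\min_{n\le k<2n}w_{T_\A}(\LL(x),\nu(k))
\]
is bounded. Let $M=\limsup\mu(n)$, and choose $n_0\ge1$ so that $\mu(n)\le M$ for $n\ge n_0$.

Given a word $v$, enumerate $\LL(x)$ until the finite set $F$ obtained so far has the following property: for some $n\ge\max(n_0,|v|)$, we have $w_{T_\A}(F,\nu(k))\ge M$ for all $k\in[n,2n)$. The search ends because $\mu(n)=M$ infinitely often. For one of these $k$ we have $w_{T_\A}(\LL(x),\nu(k))\le M$, so the two widths count the same strings. In particular $\LL(x)\res\nu(k)\subseteq F$. Therefore $v\in\LL(x)$ if and only if $v\in F$.
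\end{proof}

The main point of the next proof is that $x$ also computes the language of every subsystem of its orbit closure. Decidability for subshifts with finitely many subsystems was studied earlier by Salo \cite{Sal}.

\begin{theorem}\label{thm:strong}
The spectrum of a subshift of strong linear complexity with index $t$ is $t$-admissible.
\end{theorem}

\begin{proof}
Let $X$ be such a subshift, with $r$ components, of which $c$ have recurrent generators. By Lemma~\ref{lem:total}, these contribute $c$ cones in Corollary~\ref{cor:decomp}. Let $m$ be the number of other components whose generator has a degree which is nonzero and outside these cones. If $m=0$, then $\Sp(X)$ has form (i).

Suppose that $m\ge1$, and let $x$ generate one of these $m$ components, say $Z$. By Lemma~\ref{lem:total}, $x$ computes $\LL(x)$. By Lemmas~\ref{lem:rauzy} and~\ref{lem:narrow}(a), $Z$ has only finitely many subshifts, and $x$ computes the language of each. So $Z$ contains no aperiodic recurrent point, since otherwise $\deg_Tx$ would lie in one of the $c$ cones.

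Choose a component inside $Z$ which is minimal under inclusion among components, and let $y$ generate it. As $y$ is not recurrent, its $\omega$-limit set is a proper subshift of $\overline{\OO(y)}$. That set therefore consists of periodic orbits, and there are finitely many of them. If $p$ is a common period, compactness gives $y(k)=y(k+p)$ for all large $k$. The same argument applies on the left, so $y$ is eventually periodic. Hence $\zero\in\Sp(X)$. The component of $y$ is not among the $c+m$ already counted, so $r\ge c+m+1$.

Finally, $x$ is not computable, and so it is not eventually periodic. Among the components inside $Z$ whose generator is not eventually periodic, take a minimal one. It satisfies the additional hypothesis of Lemma~\ref{lem:count}. Thus $c_n(X)-rn\to\infty$, which gives $t>r\ge c+m+1$. So $\Sp(X)$ has form (ii).
\end{proof}

\section{Realizing spectra with linear complexity}\label{S:real}

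\subsection{Examples with strong linear complexity}
We use the sparse sequences of \cite[Theorem 4.2]{PV}, with two changes which lower the complexity. The gaps grow superexponentially, and the information is stored in their lengths.

\begin{theorem}\label{thm:realstrong}
For every real $t\ge0$, every $t$-admissible set is the spectrum of a subshift of strong linear complexity with index $t$.
\end{theorem}

\begin{proof}
In case (i), take the union of $c$ Sturmian subshifts and, if needed, a fixed point. The complexity is at most $c(n+1)+1$.

In case (ii), choose sets $G_1,\dots,G_m$ in the $m$ degrees, and put
\[
x_i={}^\omega0\,.\,2\,0^{1!+G_i(1)}\,1\,0^{2!+G_i(2)}\,1\,0^{3!+G_i(3)}\,1\cdots.
\]
Then $x_i\equiv_TG_i$. Let $X'$ be the closure of the union of their orbits. Its only other points are the zero sequence and the shifts of ${}^\omega010^\omega$. So $\Sp(X')$ consists of $\zero$ and the $m$ given degrees.

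At most $mn$ words of $\LL_n(X')$ contain a $2$, and $n+1$ contain no $2$ and at most one $1$. Let $k$ be largest with $k!\le n$. Any remaining word contains a full gap between two $1$s. It therefore begins, in some $x_i$, after the origin and no later than the $(k-1)$-th letter $1$. There are at most $m\sum_{j<k}(j!+2)=o(n)$ such words. Adding $c$ Sturmian subshifts gives the desired spectrum, with complexity at most $(c+m+1)n+o(n)\le tn+O(1)$.
\end{proof}

\subsection{Minimal examples with weak linear complexity}
As in \cite{Mil,McC}, we attach words to binary strings recursively. We arrange the words so that the complexity is controlled by $w_T$, at lengths which do not depend on $T$. Put
\[
M_\ell=\ell+2,\qquad Q_\ell=2^{\ell+2}(M_\ell+5),\qquad N_0=1,\qquad N_{\ell+1}=Q_\ell N_\ell.
\]

Let $T$ be a nonempty computable tree. For each $\tau\in T$ of length $\ell$ we define two binary words $u_\tau^0,u_\tau^1$ of length $N_\ell$, called \textbf{$\ell$-blocks}. For the empty string they are $0$ and $1$. Suppose that the $\ell$-blocks are defined, that $|\tau|=\ell$, and that $\tau\beta\in T$ with $\beta\in\{0,1\}$. Write $a=u_\tau^0$ and $M=M_\ell$. List lexicographically as $z_1,\dots,z_r$ the $\ell$-blocks $u_\rho^k$ with $\rho\subseteq\tau$ other than $a$. For $i\in\{0,1\}$, put
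\begin{equation}\label{eq:block}
u_{\tau\beta}^i=a^{M+1}z_1\;a^{M}z_1\;a^{M+1+2\beta+i}z_1\Bigl(\prod_{j=2}^ra^{M+1}z_j\Bigr)a^R,
\end{equation}
where $R$ makes the total number of $\ell$-blocks equal to $Q_\ell$. Since $1\le r<2^{\ell+1}$, we have $Q_\ell\ge(r+3)(M+5)$, and so $R>M$.

The blocks are computable from their indices, and they have the following properties.
\begin{enumerate}
\item[(B1)] If $\ell<|\tau|$, then $u_\tau^i$ is a concatenation of $\ell$-blocks $u_\rho^k$ with $\rho\subseteq\tau$. It begins and ends with $u^0_{\tau\res\ell}$.
\item[(B2)] The $\ell$-blocks with distinct indices are distinct. In a concatenation of $\ell$-blocks, an $\ell$-block can occur only at an offset divisible by $N_\ell$.
\end{enumerate}

Property (B1) is immediate by induction. Property (B2) is trivial for $\ell=0$. If it holds for $\ell$, we may treat the $\ell$-blocks as letters. The first letter of \eqref{eq:block} determines $\tau$, and its third run of $a$'s determines $\beta$ and $i$. In a concatenation of $(\ell+1)$-blocks, the only maximal constant runs of length exactly $M$ are the second runs of $a$'s in the individual blocks. So the factor $z_1a^Mz_1$ forces alignment, and (B2) holds for $\ell+1$.

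\begin{proposition}\label{prop:Y}
Let $A$ be a path of a computable tree $T$, and suppose that no other path of $T$ is contained in $A$. Write $w(\ell)=w_T(A,\ell)$. There is an infinite minimal binary subshift $Y=Y(T,A)$ such that
\begin{enumerate}
\item[(a)] $\Sp(Y)=\EE(A)$;
\item[(b)] $c_n(Y)\le240\,w(\ell)^3n$ whenever $N_\ell\le n\le N_{\ell+1}$;
\item[(c)] if $w(\ell)=1$, then $c_n(Y)\le(1+2/M_\ell)\,n$ for $n=M_\ell N_\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a_\ell=u^0_{A\res\ell}$. Since $a_{\ell+1}$ contains $a_\ell^3$, the subwords of the $a_\ell$ form the language of a subshift $Y$. Call a block $u_\tau^i$ allowed if $\tau\subseteq A$. By (B1), for each $\ell$, every word of $\LL(Y)$ lies in a concatenation of allowed $\ell$-blocks. Every allowed $\ell$-block occurs in $a_{\ell+1}$. Together with (B2), this gives
\begin{equation}\label{eq:decode}
u_\tau^i\in\LL(Y)\iff\tau\subseteq A.
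\end{equation}

Fix $\ell$. By K\"onig's lemma there is $k>\ell$ such that every $\tau\in T$ of length $k$ with $\tau\subseteq A$ has prefix $A\res\ell$. All allowed $k$-blocks then begin with $a_\ell$, so $a_\ell$ occurs in $Y$ with bounded gaps. Hence $Y$ is minimal. By (B2), the word $a_\ell a_\ell$ has no period less than $N_\ell$, so $Y$ is infinite.

The language of $Y$ consists of the subwords of allowed blocks, so $\LL(Y)\le_eA$. By \eqref{eq:decode}, $n\in A$ if and only if $u_\tau^0\in\LL(Y)$ for some $\tau\in T$ with $\tau(n)=1$. So $A\le_e\LL(Y)$, and Lemma~\ref{lem:cone} gives (a).

For (b), write $w=w(\ell)$. There are at most $4w$ allowed $(\ell+1)$-blocks. So each word of $\LL_n(Y)$ lies in one of at most $16w^2$ concatenations of two of them. Fix such a concatenation. It has at most $4w+2$ factors $z_j$ as in \eqref{eq:block}, and each meets at most $2n$ windows of length $n$. At most $n$ windows cross the midpoint. The other windows lie in a power of one of two $\ell$-blocks, and carry at most $2N_\ell\le2n$ words. The total is at most $(8w+7)n\le15wn$, which proves (b).

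If $w(\ell)=1$, there are just two allowed $\ell$-blocks, $a=a_\ell$ and $b=u^1_{A\res\ell}$. By \eqref{eq:block}, consecutive copies of $b$ are separated by at least $M_\ell$ copies of $a$. So every word of $\LL(Y)$ of length $n=M_\ell N_\ell$ occurs in ${}^\omega a\,b\,a^\omega$. That sequence has at most $n+2N_\ell$ words of length $n$, which proves (c).
\end{proof}

\begin{theorem}\label{thm:minimal}
The spectra of infinite minimal subshifts of weak linear complexity are exactly the sets $\EE(A)$ with $A$ narrow. Each is realized by a minimal binary subshift $Y$ with $\liminf c_n(Y)/n=1$.
\end{theorem}

\begin{proof}
The language of such a subshift is narrow by Lemma~\ref{lem:rauzy}, and its enumeration cone is the spectrum by Lemma~\ref{lem:cone}. Conversely, let $A$ be narrow, and take $T'$ from Lemma~\ref{lem:narrow}(b). No other path of $T'$ is contained in $A$, so parts (a) and (c) of Proposition~\ref{prop:Y} apply.
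\end{proof}

\subsection{Adding isolated degrees}
In \cite[Theorem 5.1]{PV}, an isolated degree is obtained by concatenating approximations to a Sturmian subshift. We do the same with $Y(T,A)$, and use $B$ to control the cost of the wrong approximations.

\begin{lemma}\label{lem:isolated}
Suppose that $A$ is the only path of the computable tree $T$ which is contained in $B$, and let $\dd\in\EE(B)$. There is a point $x$ of degree $\dd$ such that $\OO(x)\cup Y(T,A)$ is closed and, for all $\ell$,
\[
c_{N_\ell}(x)\le(4w_T(B,\ell)^2+3)N_\ell.
\]
\end{lemma}

\begin{proof}
Fix a set $G$ of degree $\dd$. For each $k$, use $G$ to enumerate $B$ until a string $\tau_k\in T$ of length $k$ with $\tau_k\subseteq B$ is found. Put $v_k=u_{\tau_k}^{G(k)}$ and
\[
x=\cdots v_2v_1v_0\,.\,v_0v_1v_2\cdots.
\]
Then $x\le_TG$. The position of $v_k$ is computable, and $v_k$ determines $G(k)$ by (B2). So $x\equiv_TG$.

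Fix $\ell$. By K\"onig's lemma there is $j>\ell$ such that every $\rho\in T$ of length $j$ with $\rho\subseteq B$ has prefix $A\res\ell$. For the same reason, $\tau_k\res j=A\res j$ for all large $k$. By (B1), far from the origin $x$ is a concatenation of $j$-blocks $u_\rho^i$ with $\rho\subseteq A$. Each of them lies in $\LL(Y(T,A))$, and begins and ends with $a_\ell$. The word $a_\ell a_\ell$ also lies in this language. Hence so does every word of length $N_\ell$ occurring far enough from the origin. As $\ell$ was arbitrary, $\overline{\OO(x)}\subseteq\OO(x)\cup Y(T,A)$.

The central word $v_{\ell-1}\cdots v_0v_0\cdots v_{\ell-1}$ has length at most $2N_\ell$. The two remaining tails are concatenations of $\ell$-blocks $u_\rho^i$ with $\rho\subseteq B$. They carry at most $(2w_T(B,\ell))^2N_\ell$ words of length $N_\ell$, and at most $3N_\ell$ windows are contained in neither tail.
\end{proof}

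\begin{theorem}\label{thm:realweak}
Every narrowly presented set is the spectrum of a subshift of weak linear complexity.
\end{theorem}

\begin{proof}
Take a presentation of $S$ satisfying (N1)--(N3). By Lemma~\ref{lem:narrow}(a), $B_j$ contains finitely many paths of $T_j$. Keep only the strings of $T_j$ which are compatible with a sufficiently long prefix of $A_j$. Then $A_j$ is the only path contained in $B_j$, and (N1)--(N3) still hold. Put $X_0=\bigcup_jY(T_j,A_j)$.

If $\zero\in S$, add to $X_0$ a subshift of strong linear complexity with spectrum $\{\zero,\dd_1,\dots,\dd_m\}$, given by Theorem~\ref{thm:realstrong}. Otherwise, for each $i$ choose $j$ with $\dd_i\in\EE(B_j)$, and add the orbit given by Lemma~\ref{lem:isolated}. In both cases we obtain a subshift $X$ with spectrum $S$. By Proposition~\ref{prop:Y}(b) and Lemma~\ref{lem:isolated}, the ratio $c_{N_\ell}(X)/N_\ell$ is bounded along the infinite set of levels supplied by (N2).
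\end{proof}

\section{Examples separating the classes of spectra}\label{S:examples}

\subsection{Spectra which require weak linear complexity}
The strong and weak cases already differ for a single cone with isolated degrees.

\begin{example}
For any degrees $\dd_1,\dots,\dd_m$, the set $\CC_{\zero'}\cup\{\dd_1,\dots,\dd_m\}$ is narrowly presented. Let $k_0,k_1,\dots$ be a computable injective enumeration of the halting set. Define a string $\rho_n$ of length $n$ by setting $\rho_n(s)=1$ exactly when $k_{s'}<k_s$ for some $s'\in(s,n]$. The limit $\rho$ is Dekker's deficiency set, which has degree $\zero'$ \cite{Dek}. There are infinitely many $\ell$ with $k_\ell<k_s$ for all $s>\ell$, and for these we have $\rho_n\res\ell=\rho_\ell$ whenever $n\ge\ell$.

Number the binary strings by length and then lexicographically. Let $A$ be the set of prefixes of $\rho$, so that $\EE(A)=\CC_{\zero'}$. Let $B$ be the c.e.\ set of prefixes of all the $\rho_n$. Let $T$ consist of the $\tau$ such that $\tau\res(2^{\ell+1}-1)$, whenever defined, is the set of prefixes of one string of length $\ell$. Then $w_T(B,2^{\ell+1}-1)=1$ for the values of $\ell$ above, and (N1)--(N3) hold.
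\end{example}

The next proof adapts Medvedev's construction of a non-total degree \cite{Med} so that it respects a bound on the width. Let $(\Phi_e)$ list the enumeration operators.

\begin{theorem}\label{thm:nontotal}
For every nondecreasing unbounded $f:\NN\to\NN$, there is an infinite minimal subshift $Y$ with $\liminf c_n(Y)/n=1$ and $c_n(Y)\le nf(n)$ for large $n$, whose spectrum is not a countable union of cones.
\end{theorem}

\begin{proof}
Let $V_0$ be a singleton, and let $V_{k+1}$ be the set of pairs $(F,i)$ with $\emptyset\ne F\subseteq V_k$ and $i\in\{0,1\}$. Identify $V_0,V_1,\dots$ computably with consecutive intervals of $\NN$, and put $\ell_k=|V_0|+\dots+|V_k|$.

A \textbf{tower} of height $k$ is a union of nonempty layers $P_j\subseteq V_j$, for $j\le k$, such that $P_j=\bigcup\{F:(F,i)\in P_{j+1}\}$ for $j<k$. A tower is determined by its top layer, and the union of two towers of the same height is a tower. Every tower of height $k$ can be extended by either of the two singleton layers $\{(P_k,i)\}$.

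Let $T$ be the tree of strings $\tau$ such that $\tau\res\ell_k$ is a tower of height $k$ whenever $\ell_k\le|\tau|$. For a path $A$ with layers $A_k$, we have
\[
w_T(A,\ell)\le2^{|A_k|+|A_{k+1}|}\quad\text{for }\ell_k\le\ell<\ell_{k+1},
\]
and $w_T(A,\ell_k)=1$ if $|A_k|=1$.

Choose a nondecreasing unbounded function $h_0\ge1$, computable from $f$, with $240\cdot64^{h_0(k)}\le f(k)$ for large $k$. Put $h_{e+1}=\max(1,\lfloor h_e/2\rfloor)$. We build $A$ by finite extensions, starting from $V_0$, so that any layer $A_k$ added at stage $e$ has at most $h_e(k)$ elements.

At stage $e$, first add one or more singleton layers, reaching a height $k$ with $h_e(k)\ge2$. Choose the last of them to be different from $W_e^f\cap V_k$. Let $P$ be the resulting tower. Call a tower extending $P$ small if each new layer, of index $j$ say, has at most $h_{e+1}(j)$ elements. Suppose that there are small $P',P''$ and a number $n$ with $2n\in\Phi_e(P')$ and $2n+1\in\Phi_e(P'')$. Bring $P'$ and $P''$ to the same height using singleton layers, and end the stage with $P'\cup P''$. This is permitted, since $2h_{e+1}(j)\le h_e(j)$ for $j\ge k$. If there are no such $P',P'',n$, end the stage with $P$.

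Infinitely many layers of $A$ are singletons. So $Y=Y(T,A)$ is defined, and $\liminf c_n(Y)/n=1$. If $N_\ell\le n<N_{\ell+1}$ and $\ell_k\le\ell<\ell_{k+1}$, then $n\ge k+1$. For large $n$, Proposition~\ref{prop:Y}(b) therefore gives
\[
c_n(Y)\le240\cdot64^{h_0(k+1)}n\le nf(n).
\]

By construction, $A$ is not c.e.\ in $f$. Suppose that $\Phi_e(A)=Z\oplus\overline Z$. Then no $P',P'',n$ were found at stage $e$, and every initial tower of $A$ extending $P$ is small. To decide whether $n\in Z$, it suffices to find any small $P'$ such that $\Phi_e(P')$ contains $2n$ or $2n+1$. Hence $Z\le_Tf$.

If $\Sp(Y)=\EE(A)$ were a countable union of cones, Lemma~\ref{lem:selman} would give a base $\deg_TZ$ of one of them with $Z\oplus\overline Z\le_eA$. Then $A$ would be c.e.\ in $Z\le_Tf$, a contradiction.
\end{proof}

\subsection{A minimal spectrum beyond weak linear complexity}
The last two examples are built from $\NN$ by deleting finitely many numbers at each stage. The constructions need not be effective, and they share two tools.

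From now on, let $(\Phi_e,\Psi_e,T_e)$ list all triples consisting of two enumeration operators and a computable tree. A set $C$ is \textbf{$e$-good} if $\Psi_e(\Phi_e(C))=C$ and $\Phi_e(C)$ is a path of $T_e$. Otherwise it is \textbf{$e$-bad}. Enumeration operators are monotone, and each output uses finitely many inputs. This gives the following fact.
\begin{itemize}
\item[$(*)$] Given $C$, $e$ and $u$, there is $p$ such that every $C^*\subseteq C$ with $C^*\res p=C\res p$ satisfies $\Phi_e(C^*)\res u=\Phi_e(C)\res u$, and is $e$-bad if $C$ is.
\end{itemize}
For the last clause, note that badness is witnessed by finite prefixes of $C$, $\Phi_e(C)$ and $\Psi_e(\Phi_e(C))$. The first tool is a lower bound for the width.

\begin{lemma}\label{lem:wide}
Let $D\subseteq C$ be finite and nonempty, and let $s\in\NN$. There are $p\ge u>\max D$ such that, for every $e\le s$ and every $C^*\subseteq C$ with $C^*\res p=C\res p$,
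\begin{enumerate}
\item[(a)] $\Phi_e(C^*)\res u=\Phi_e(C)\res u$;
\item[(b)] if $C^*\setminus D'$ is $e$-good for every $D'\subseteq D$, then $w_{T_e}(\Phi_e(C^*),\ell)\ge2^{|D|}$ for all $\ell\ge u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\Phi_e$ is injective on $e$-good sets. Choose $u>\max D$ so that, for each $e\le s$, the images under $\Phi_e$ of the $e$-good sets of the form $C\setminus D'$ differ pairwise below $u$. Choose $p\ge u$ satisfying $(*)$ for all $e\le s$ and all the sets $C\setminus D'$. This gives (a).

Under the hypothesis of (b), $(*)$ shows that every $C\setminus D'$ is $e$-good, and that $\Phi_e(C^*\setminus D')\res u=\Phi_e(C\setminus D')\res u$. So the sets $\Phi_e(C^*\setminus D')$ are $2^{|D|}$ paths of $T_e$ which are contained in $\Phi_e(C^*)$ and differ pairwise below $u$.
\end{proof}

The second tool provides upper bounds. Assign computably to each odd number $q$ a pair $(F^0(q),F^1(q))$ of finite sets, so that every pair occurs infinitely often. For $i\in\{0,1\}$, let $U^i$ be the computable tree of strings $\tau$ such that
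\[
q\text{ odd},\quad\tau(q)=0,\quad n<q,\quad n\notin F^i(q)\qquad\Longrightarrow\qquad\tau(n)=1.
\]
Thus the absence of $q$ certifies the presence of all smaller numbers outside $F^i(q)$.

\begin{theorem}\label{thm:notnarrow}
There is a minimal subshift whose spectrum is not the spectrum of any subshift of weak linear complexity.
\end{theorem}

\begin{proof}
We define cofinite sets $\NN=C_0\supseteq C_1\supseteq\cdots$ and put $A=\bigcap_sC_s$. We also keep a restraint, initially $0$. At the end of each stage it exceeds all numbers deleted so far, and no number below it is deleted afterwards. Stage $s$ has three steps.
\begin{enumerate}
\item For $e=0,\dots,s$ in turn, choose an even number $a_e$ above the restraint and above $p_0,\dots,p_{e-1}$. Apply Lemma~\ref{lem:wide} to $C_s$, $\{a_e\}$ and $s$, obtaining $p_e\ge u_{e,s}$.
\item Delete an odd number $q>p_s$ with $F^0(q)=(\NN\setminus C_s)\cup\{a_0,\dots,a_s\}$.
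\item Look for the least $e\le s$ which has not yet acted, and for which deleting some subset of $\{a_e,\dots,a_s\}$ from the current set gives an $e$-bad set. If there is one, delete that subset, and say that $e$ acts.
\end{enumerate}
The result is $C_{s+1}$. Raise the restraint above $q$. If $e$ acted, raise it far enough that $A$ will be $e$-bad, using $(*)$.

The odd numbers missing from $A$ are those deleted in step (2). For each such $q$, no $n<q$ outside $F^0(q)$ is ever deleted. So $A$ is an infinite set and a path of $U^0$. Each $n\in A$ satisfies $n<q$ and $n\notin F^0(q)$ at all late stages, so any path of $U^0$ contained in $A$ equals $A$. By Proposition~\ref{prop:Y}, $\EE(A)$ is the spectrum of a minimal subshift.

We claim that if $A$ is $e$-good, then $w_{T_e}(\Phi_e(A),\ell)\ge2$ for all large $\ell$. Indeed, $e$ never acts, and at large stages $s$ no smaller index acts. At such a stage, step (3) deletes only a subset of $\{a_{e+1},\dots,a_s\}$. So $C_{s+1}$ agrees with $C_s$ below $p_e$. Both $C_{s+1}$ and $C_{s+1}\setminus\{a_e\}$ are $e$-good, since otherwise $e$ would have acted. By Lemma~\ref{lem:wide}(b),
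\[
w_{T_e}(\Phi_e(C_{s+1}),\ell)\ge2\qquad\text{for }\ell\ge u_{e,s}.
\]
By Lemma~\ref{lem:wide}(a) at stage $s+1$, the sets $\Phi_e(A)$ and $\Phi_e(C_{s+1})$ agree below $u_{e,s+1}$. So the claimed bound holds for $u_{e,s}\le\ell\le u_{e,s+1}$. These intervals cover all large $\ell$, since $u_{e,s}\to\infty$.

Suppose that $\EE(A)=\Sp(X)$, where $X$ has weak linear complexity. By Corollary~\ref{cor:decomp} and Lemma~\ref{lem:selman}, there is an aperiodic recurrent $x\in X$ with $\LL(x)\le_eA$. Since $\EE(\LL(x))\subseteq\EE(A)$, the same lemma gives $A\le_e\LL(x)$. The set $\LL(x)$ is narrow by Lemma~\ref{lem:rauzy}. By Lemma~\ref{lem:narrow}(b), there is $e$ such that $A$ is $e$-good and $w_{T_e}(\Phi_e(A),\ell)=1$ infinitely often. This contradicts the claim.
\end{proof}

\subsection{Two enumeration cones can force a large index}

\begin{theorem}\label{thm:noslope}
For every $t\ge0$, some union of two enumeration cones is the spectrum of a subshift of weak linear complexity, but of none with index $t$.
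\end{theorem}

\begin{proof}
Fix an integer $K>3t$. We obtain $A^0$ and $A^1$ as the limits of decreasing cofinite sets $C^0$ and $C^1$, with a common restraint as above. Arrange the following requirements, for $e\in\NN$ and $i\in\{0,1\}$, in a single sequence:
\[
R(e,i):\ A^i\text{ is }e\text{-bad};\qquad\qquad I(e,i):\ A^i\ne\Phi_e(A^{1-i}).
\]
We also keep an index $g\in\{0,1\}$, called the guard, which is initially $0$. Stage $s$ has four steps.
\begin{enumerate}
\item Choose a set $D^{1-g}$ of $K$ even numbers above the restraint. Apply Lemma~\ref{lem:wide} to $C^{1-g}$, $D^{1-g}$ and $s$, obtaining $p^{1-g}\ge u^{1-g}$.
\item Choose a set $D^g$ of $K$ even numbers above the restraint. By $(*)$, take them so large that deleting numbers $\ge\min D^g$ from $C^g$ cannot change $\Phi_e(C^g)\res u^{1-g}$ for any $e\le s$. Apply Lemma~\ref{lem:wide} to $C^g$, $D^g$ and $s$, obtaining $p^g\ge u^g$.
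\item Choose an odd $q>\max(p^0,p^1)$ with $F^i(q)=(\NN\setminus C^i)\cup D^i$ for both $i$, and delete it from both sets.
\item A requirement with indices $(e,i)$ is eligible if $e\le s$, it has not yet acted, and it would hold of the current sets after deleting some $D'\subseteq D^i$ from $C^i$. The first eligible requirement acts: we delete $D'$ from $C^i$ and make $1-i$ the guard. Raise the restraint above $q$, and far enough that the requirement will hold of $A^0$ and $A^1$.
\end{enumerate}

The sets $C^i$ and $C^i\setminus D^i$ cannot both equal $\Phi_e(C^{1-i})$. So $I(e,i)$ is eligible from stage $e$ until it acts. It follows that some requirement acts at every stage, and that every $I(e,i)$ eventually acts. Thus $A^0$ and $A^1$ are incomparable under $\le_e$, and in particular infinite.

As before, $A^i$ is a path of $U^i$. Let $q$ and $D^i$ come from the same stage. A string of $U^i$ of length $q+1$ which is contained in $A^i$ is determined by its values on $D^i$. Hence $w_{U^i}(A^i,q+1)\le2^K$ for both $i$. So $S=\EE(A^0)\cup\EE(A^1)$ is narrowly presented, and Theorem~\ref{thm:realweak} realizes it in weak linear complexity.

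We claim that if $A^i$ is $e_i$-good for $i=0,1$, then
\begin{equation}\label{eq:wide}
\max_{i=0,1}\,w_{T_{e_i}}(\Phi_{e_i}(A^i),\ell)\ge2^K\qquad\text{for all large }\ell.
\end{equation}
Neither $R(e_0,0)$ nor $R(e_1,1)$ ever acts, so at large stages neither is eligible. Let $s$ be a large stage, and let $g$ be the guard at its end. Write $u_s$ for the number $u^g$ chosen at that stage, and $C$ for the value of $C^g$ at its end. The set $C^g$ lost only $q$ during stage $s$. So Lemma~\ref{lem:wide}(b) gives $w_{T_{e_g}}(\Phi_{e_g}(C),\ell)\ge2^K$ for $\ell\ge u_s$.

Moreover, $\Phi_{e_g}(A^g)$ and $\Phi_{e_g}(C)$ agree below $u_{s+1}$. If the guard is unchanged at stage $s+1$, this is Lemma~\ref{lem:wide}(a) at that stage. If it changes, this follows from the choice of $D^g$ in step (2) of that stage. So the inequality in \eqref{eq:wide} holds on $[u_s,u_{s+1}]$, and the claim follows because $u_s\to\infty$.

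Suppose that $S=\Sp(X)$, where $X$ has weak linear complexity with index $t$. For each $i$, Corollary~\ref{cor:decomp} and Lemma~\ref{lem:selman} give an aperiodic recurrent $x_i\in X$ with $\LL(x_i)\le_eA^i$. Since $\EE(\LL(x_i))\subseteq S$, the same lemma gives $A^j\le_e\LL(x_i)$ for some $j$. Incomparability forces $j=i$. So we may choose $e_i$ such that $A^i$ is $e_i$-good, $\Phi_{e_i}(A^i)=\LL(x_i)$ and $T_{e_i}=T_\A$. For the infinitely many $n$ with $\Delta_n(X)\le t$, Lemma~\ref{lem:rauzy} bounds both widths at level $\nu(n)$ by $8^t<2^K$. This contradicts \eqref{eq:wide}.
\end{proof}

\end{document}
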